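\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SJ}{\mathcal J}
\newcommand{\SP}{\mathcal P}
\newcommand{\SD}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Tilings of cones and convex sets]{Translation tilings of cones and of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair $(T,\SJ)$ is a translation tiling of $X\subset\R^n$ if the sets $T+t$, $t\in\SJ$, partition $X$ up to null sets. Yang and Zhang proved that a pointed convex polyhedral cone must be simplicial if a large ball about its vertex is tiled by a compact set.

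We prove this for every measurable cone lying in a pointed closed convex cone, assuming only that a bounded measurable tile placed at the vertex can be surrounded. Such a tile is always a finite union of translates of a parallelepiped.

We then classify all translation tilings of all closed convex sets containing no line, the tile being an arbitrary measurable set: each comes from a complementing pair of a finite or infinite box in $(\Z^+)^k$. For convex sets containing lines, every tiling by a set of finite measure splits into layers. As a consequence, we determine all closed convex sets that are tiled by a set of finite measure.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}\label{sec:intro}

Write $\R^+=[0,\infty)$ and $\Z^+=\Z\cap\R^+$. By a \emph{cone} we mean a measurable set $X\subset\R^n$ of positive Lebesgue measure with $\lambda X=X$ for all $\lambda>0$; it need not be convex. A cone $X$ is \emph{salient} if there is a vector $\beta$ with $\langle\beta,x\rangle\geq|x|$ for all $x\in X$. It is \emph{regular} (or simplicial) if, up to a null set, it is the image of $(\R^+)^n$ under an invertible linear map. This paper asks which cones and which convex sets can be tiled by translates of one set, and in what ways.

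\begin{defi}
Let $X,T\subset\R^n$ be measurable sets of positive measure and let $\SJ\subset\R^n$. The pair $(T,\SJ)$ is a \emph{packing} of $X$ if, up to null sets, the translates $T+t$, $t\in\SJ$, lie in $X$ and are pairwise disjoint. It \emph{covers} a set $A$ if almost every point of $A$ is in $T+\SJ$. A packing of $X$ that covers $X$ is a \emph{tiling} of $X$.
\end{defi}

We write $|A|$ for the measure of $A$, and $A^*$ for its essential closure, that is, the set of points all of whose neighborhoods meet $A$ in positive measure.

\begin{remark}\label{rem:normal}
Since $|T\cap(T+x)|>0$ for all small $x$, the set $\SJ$ in a packing is uniformly discrete. Suppose that $T$ is bounded and that a packing of a cone $X$ covers a neighborhood of $0$ in $X$. Then $0\in T^*+t_0$ for some $t_0\in\SJ$. After passing to $(T+t_0,\SJ-t_0)$ we have
\begin{equation}\label{eq:norm}
0\in T^*\subset X^*,\qquad 0\in\SJ\subset X^*.
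\end{equation}
\end{remark}

\subsection{Local tilings of salient cones}

Let $C$ be a salient convex polyhedral cone. Yang and Zhang \cite[Theorem 1.1]{YZ} considered packings of $C$ by a compact set $T$ that cover $C\cap B(0,R)$ with $R>\diam(T)$. They proved that $C$ is regular. The second part of their theorem states that, if $T=\overline{T^\circ}$, then $T$ is a linear image of a finite union of lattice cubes. The one-dimensional case goes back to Odlyzko \cite{Od}. Protasov and Zaitseva \cite{PZ} later proved regularity for certain polyhedral corners, not assumed convex, of polyhedral sets with a self-affine tiling.

Our first result needs neither polyhedrality nor convexity of the cone, and no topological assumption on the tile.

\begin{thm}\label{thm:local}
Let $X$ be a salient cone, let $T$ be bounded, and let $(T,\SJ)$ be a packing of $X$ satisfying \eqref{eq:norm}. Suppose that it covers $X\cap U$ for some open set $U\supset T^*$. Then there is an invertible linear map $\varphi$ such that, up to null sets:

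$(i)$ $X=\varphi((\R^+)^n)$, so $X$ is regular;

$(ii)$ $T=\varphi(E+[0,1]^n)$, where $E\subset(\R^+)^n$ is finite and the cubes $c+[0,1]^n$, $c\in E$, do not overlap;

$(iii)$ if $U$ contains $X^*\cap(T^*-X^*)$, then $E\subset(\Z^+)^n$.
\end{thm}

In (i) and (ii) one may take $U=B(0,R)$ with any $R>\max_{x\in T^*}|x|$. This bound is optimal, as $T=X\cap B(0,1)$, $\SJ=\{0\}$ shows. The same balls satisfy the condition in (iii) if $\langle x,y\rangle\geq0$ for all $x,y\in X$. For obtuse cones some condition of this kind is needed: Example \ref{ex:obtuse} shows that $R>\diam(T)$ does not force the cubes into a lattice. Thus part (ii) of \cite[Theorem 1.1]{YZ}, whose proof is carried out for the orthant, does not hold for all cones as stated in the arXiv version. The results of \cite{YZ} on tilings of a whole cone are not affected.

\subsection{Tilings of convex sets without lines}

Unbounded tiles behave differently. If $C$ is any salient closed convex cone and $0\neq v\in C$, then $C\setminus(C+v)$ tiles $C$ along $\Z^+v$. The following construction generalizes this example.

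\begin{defi}\label{def:grid}
Let $X\subset\R^n$ be closed and convex. Let $v_1,\dots,v_k$ be linearly independent, where $k\geq0$, and put $\varphi(x)=\sum x_iv_i$ for $x\in\R^k$. These vectors form a \emph{grid} of $X$, with \emph{sizes} $m_1,\dots,m_k\in\{1,2,\dots,\infty\}$, if every non-empty section of $X$ by a translate of $\varphi(\R^k)$ has the form
$$p+\varphi\big([0,m_1]\times\dots\times[0,m_k]\big).$$
Here $[0,\infty]$ stands for $\R^+$. Let $S$ be the set of all the corners $p$. If $E,F\subset(\Z^+)^k$ satisfy
\begin{equation}\label{eq:pair}
E\oplus F=\{z\in\Z^k;\ 0\leq z_i<m_i\text{ for all }i\},
\end{equation}
where $\oplus$ means that all the sums are distinct, then the pair
$$T=S+\varphi\big(E+[0,1)^k\big),\qquad \SJ=\varphi(F)$$
is called a \emph{grid tiling} of $X$.
\end{defi}

The \emph{cell} $S+\varphi([0,1)^k)=X\setminus\bigcup_i(X+v_i)$ is a Borel set. When $X^\circ\neq\emptyset$ it has positive measure, and a grid tiling is a tiling by Fubini's theorem. Our main result is the converse.

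\begin{thm}\label{thm:main}
Let $X\subset\R^n$ be a closed convex set with non-empty interior which contains no line, and let $(T,\SJ)$ be any tiling of $X$. Then there is $t_0\in\SJ$ such that $(T+t_0,\SJ-t_0)$ is a grid tiling, up to a null set.
\end{thm}

In particular, if $\SJ$ lies in no affine hyperplane, then $k=n$ and $X$ is an affine image of a product of segments and half-lines. We shall also see that a convex body tiled by two or more translates of a measurable set is a prism. Irregular cones can have grids with $k>1$: the vectors $(\pm1,0,1)$ form a grid of $\{x\in\R^3;\ x_3\geq|x_1|+|x_2|\}$.

\begin{remark}
The solutions of \eqref{eq:pair} are known. When all sizes are infinite, they were found by de Bruijn \cite{deB} for $k=1$, by Niven \cite{Niv} for $k=2$, and by Rao, Yang and Zhang \cite{RYZ} for all $k$. A finite size $m_i$ is reduced to an infinite one by adding $\Z^+m_i\be_i$ to $F$. When all sizes are finite, Nathanson \cite{Nath} proved that $E$ and $F$ are Cartesian products of subsets of $\Z^+$. For the related factorizations of Lebesgue measure on a cube, see Gabardo and Lai \cite{GL}.
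\end{remark}

\subsection{Tilings of sets containing lines}

In suitable coordinates, every closed convex set is $Y\times\R^q$, where $Y$ contains no line. Tilings of $\R^q$ itself can be very complicated \cite{GT}. We show that, for tiles of finite measure, they are the only new ingredient. For $T,\SJ\subset\R^p\times\R^q$ put
$$T_y=\{x;\ (y,x)\in T\},\qquad \SJ_s=\{x;\ (s,x)\in\SJ\},$$
$$T^\flat=\{y;\ |T_y|>0\},\qquad \SJ^\flat=\{s;\ \SJ_s\neq\emptyset\}.$$

\begin{thm}\label{thm:layer}
Let $p,q\geq1$. Let $Y\subset\R^p$ be a set of positive measure lying in a closed convex set without lines, and let $0<|T|<\infty$. Then $(T,\SJ)$ is a tiling of $Y\times\R^q$ if and only if

$(i)$ $(T^\flat,\SJ^\flat)$ is a tiling of $Y$, and

$(ii)$ $(T_y,\SJ_s)$ is a tiling of $\R^q$ for all $s\in\SJ^\flat$ and almost all $y\in T^\flat$.
\end{thm}

The assumption $|T|<\infty$ cannot be dropped (Example \ref{ex:infinite}). Theorems \ref{thm:main} and \ref{thm:layer} together give the following.

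\begin{cor}\label{cor:finite}
A closed convex set $X\subset\R^n$ with non-empty interior is tiled by a set of finite measure if and only if, in suitable linear coordinates,
$$X=\{(x,y,z)\in D\times\R^k\times\R^q;\ y_i\geq g_i(x)\text{ for }1\leq i\leq k\},$$
where $D\subset\R^{n-k-q}$ is bounded and convex and the $g_i$ are convex functions. In particular, a closed convex cone has such a tiling if and only if it is a linear image of $(\R^+)^k\times\R^{n-k}$ for some $k$.
\end{cor}

\subsection{Self-affine tiles with conical corners}

A \emph{self-affine tile} is a compact set $T$ of positive measure with $\bA T=T+\SD$, where $\bA$ is an expanding matrix and $\#\SD=|\det\bA|$. For convex polyhedral cones, the next statement is due to Yang and Zhang \cite{YZ}.

\begin{cor}\label{cor:affine}
If a self-affine tile coincides near a point $x_0$ with $x_0+X$, where $X$ is a salient cone, then it is an affine image of a finite union of integer translates of $[0,1]^n$.
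\end{cor}

The proofs of Theorems \ref{thm:local} and \ref{thm:main} use one observation repeatedly. Where a new tile $T+t$ begins, it leaves a notch in $T$, and the notches of two different tiles must be compatible, because
\begin{equation}\label{eq:exchange}
|(T-s)\cap(T-t)|=|(T+t)\cap(T+s)|=0\qquad(s\neq t\in\SJ).
\end{equation}
Exchanges of this type are used for orthants in \cite[Section 4]{RYZ} and \cite[Section 8]{YZ}. Here we apply them along the boundary of an arbitrary cone or convex set.

Throughout, $\be_1,\dots,\be_n$ is the standard basis, $B(x,r)$ is an open ball, and $A^\circ$ is the interior of $A$. Theorem \ref{thm:local} and Corollary \ref{cor:affine} are proved in Sections \ref{sec:regular} and \ref{sec:cubes}. Section \ref{sec:prelim} collects facts on convex sets, and Theorem \ref{thm:main} is proved in Sections \ref{sec:recession} and \ref{sec:prism}. Section \ref{sec:layer} contains the proofs of Theorem \ref{thm:layer} and Corollary \ref{cor:finite}.

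\section{\textbf{Regularity of the cone}}\label{sec:regular}

In this section and the next, the hypotheses of Theorem \ref{thm:local} are in force. Put $\SJ^+=\SJ\setminus\{0\}$ and $C=\conv X^*$. The closed cone $X^*$ has a compact base. Hence $C$ is a salient closed convex cone, and its extreme rays lie in $X^*$ and span $\R^n$. The family $\{C+t\}_{t\in\SJ}$ is locally finite, and $T^*+t\subset C+t$.

\begin{lemma}\label{lem:ray}
Every extreme ray of $C$ meets $\SJ^+$. If $v$ is the first point of $\SJ^+$ on such a ray, then
\begin{equation}\label{eq:ray}
\one_T(x+v)=\one_X(x+v)-\one_X(x)\quad\text{for a.e. $x$ near $0$.}
\end{equation}
\end{lemma}

\begin{proof}
The set $W=C+\SJ^+$ is closed and misses $0$, and $T=X$ a.e.\ on $U\setminus W$. Let $I$ be the part of the ray before its first point in $\SJ^+$, or the whole ray if there is no such point. If a point $y$ of the ray lies in $C+t$ with $t\in\SJ$, then $t\in[0,1]y$ by extremality. Hence $I\subset X^*\setminus W$, and so $I\cap U=I\cap T^*$. This set is open and closed in $I$ and contains $0$. Therefore $I\subset T^*$.

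As $T$ is bounded, $v$ exists, and $v\in T^*\subset U$. The only tiles that reach $v$ are $T$ and $T+v$. So $\one_X(x+v)=\one_T(x+v)+\one_T(x)$ for a.e.\ small $x$, and $\one_T=\one_X$ a.e.\ near $0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}(i)}]
Choose $n$ linearly independent extreme rays. All hypotheses are invariant under invertible linear maps, so we may assume that the corresponding points $v$ are $\be_1,\dots,\be_n$. We show that $X=(\R^+)^n$ a.e. This is clear for $n=1$, so let $n\geq2$.

By \eqref{eq:ray} and \eqref{eq:exchange}, there is $\varepsilon>0$ such that for $s=1$, for $i\neq j$ and for a.e.\ $x\in B(0,\varepsilon s)$,
$$x\in X\iff x+s\be_i\in X\ \text{ and }\ x+s\be_j\in X.$$
Since $X$ is a cone, the same holds for every $s>0$. Let $X_i$ be the set of $x$ such that $x+s\be_i\in X$ for almost all sufficiently large $s$. It is invariant under $\R\be_i$. By Fubini's theorem there is a null set $N$ such that
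\begin{equation}\label{eq:cyl}
X\setminus N=(X_i\cap X_j)\setminus N\qquad(i\neq j).
\end{equation}

We claim that $(y_1,x_2,\dots,x_n)\in X$ for a.e.\ $(x,y)\in X\times X$. Call a triple $(x,y,z)$ good if $\prod_i\{x_i,y_i,z_i\}$ misses $N$. Almost every triple is good. Fix $x,y\in X$ such that $(x,y,z)$ is good for a.e.\ $z$, and for $1\leq j\leq n$ put
\begin{align*}
x^{(j)}&=(x_1,z_2,\dots,z_j,x_{j+1},\dots,x_n),\\
y^{(j)}&=(y_1,z_2,\dots,z_j,y_{j+1},\dots,y_n),\\
w^{(j)}&=(y_1,z_2,\dots,z_j,x_{j+1},\dots,x_n).
\end{align*}
We choose $z_2,\dots,z_n$ in turn, each time so that almost every choice of the remaining coordinates gives a good triple. If $x^{(j-1)},y^{(j-1)}\in X$, then these points lie in $X_j$, so almost every large $z_j$ gives $x^{(j)},y^{(j)}\in X$. We thus obtain a good triple for which all $x^{(j)}$ and $y^{(j)}$ are in $X$.

Now $w^{(n)}=y^{(n)}\in X$. If $w^{(j)}\in X$ and $j\geq2$, then $w^{(j-1)}\in X_j$. Also $w^{(j-1)}\in X_1$, because $x^{(j-1)}\in X$. So $w^{(j-1)}\in X$ by \eqref{eq:cyl}. Hence $w^{(1)}\in X$, as claimed.

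The same argument applies to each coordinate. Replacing the coordinates one at a time, we get $X=A_1\times\dots\times A_n$ a.e., where $A_i$ is the set of $c$ for which the slice $X\cap\{x_i=c\}$ has positive measure. Each $A_i$ is invariant under dilations. Since $X^*$ is salient and contains $\be_i$, we have $A_i=\R^+$ up to a point.
\end{proof}

\section{\textbf{The shape of the tile}}\label{sec:cubes}

We may now take $X=(\R^+)^n$, with $\be_i$ the first point of $\SJ^+$ on the $i$-th axis. Intersecting $U$ with a large ball, we may also assume that $\SJ$ is finite. A \emph{half-open box} is a bounded set $\prod_i[\alpha_i,\beta_i)$.

\begin{lemma}\label{lem:boxes}
Up to a null set, $T$ is a finite union of half-open boxes.
\end{lemma}

\begin{proof}
The coordinates of the points of $\SJ$ generate a closed discrete additive semigroup $\Gamma\subset\R^+$ containing $0$ and $1$. The hyperplanes $\{x_i=c\}$, $c\in\Gamma$, cut $X$ into open boxes. We show that $\one_T$ is a.e.\ constant on each such box $Q$, by induction on the coordinate sum of its lower corner.

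For $t\in\SJ^+$ the box $Q-t$ meets none of the hyperplanes. So it lies outside $X$ or inside an earlier box. Hence $\one_T=1-\sum_{t\in\SJ^+}\one_T(\cdot-t)$ is a.e.\ constant on $Q\cap U$. If $|T\cap Q|>0$, this constant is $1$, because $T^*\subset U$. Then $Q\cap U=Q\cap T^*$ is non-empty, open and closed in $Q$, so it equals $Q$.
\end{proof}

Replace $T$ by this union. Whether a point $x$ lies in a given tile, or in $X$, does not change when $x$ moves in a small box $x+[0,\eta)^n$. So the tiles are now disjoint, and they cover every point of $X\cap U$. An \emph{$i$-chord} of $T$ is a maximal segment $[p,p+\lambda\be_i)$ contained in $T$.

\begin{lemma}\label{lem:chord}
Every $i$-chord of $T$ has length $1$.
\end{lemma}

\begin{proof}
The length is at most $1$, as $T\cap(T+\be_i)=\emptyset$. Put $\sigma(x)=x_i+M\sum_{j\neq i}x_j$, with $M>0$ so large that $\sigma\geq1$ on $\SJ^+$. Suppose that there are $i$-chords $[p,q)$ of length less than $1$. By Lemma \ref{lem:boxes} we can choose one with $\sigma(p)$ minimal.

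The point $q$ is in $T^*\setminus T$, so $q\in T+t$ for some $t\in\SJ^+$. As the tiles are disjoint, an $i$-chord of $T+t$ starts at $q$. Since $\sigma(q-t)<\sigma(p)$, this chord is $[q,q+\be_i)$. It contains the point $p+\be_i$ of $T+\be_i$. Hence $t=\be_i$ and $[q-\be_i,q)\subset T$, contrary to the maximality of $[p,q)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}(ii) and (iii)}]
Let $p$ be the smallest point of $T$ in the lexicographic order that compares $x_n$ first, then $x_{n-1}$, and so on. Put $Q_j=p+[0,1)^j\times\{0\}^{n-j}$. If $Q_{j-1}\subset T$, then each point of $Q_{j-1}$ starts a $j$-chord by the choice of $p$, and so $Q_j\subset T$. Thus $p+[0,1)^n\subset T$. Every chord meeting this cube lies in it. Removing the cube therefore leaves a finite union of half-open boxes whose chords all have length $1$. Repeating this step proves (ii).

For (iii), put $D=X\cap(T^*-X)\supset E$. The cubes $c+[0,1)^n$, $c\in E+\SJ$, are disjoint and cover $D$. Suppose that $(E+\SJ)\cap D$ has a non-integral point, and take such a point $c$ with the least coordinate sum. The coordinatewise integer part $\lfloor c\rfloor$ is in $D$, so it lies in a cube $c'+[0,1)^n$ of the family. Then $c'\in D$, and $c'$ has a smaller coordinate sum than $c$. So $c'$ is integral, which gives $c'=\lfloor c\rfloor$. Now $c$ lies in two of the cubes, a contradiction.
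\end{proof}

\begin{example}\label{ex:obtuse}
Let $\theta\in(0,1)$ be irrational, $a=(10,10+\theta)$ and $T=\{0,a\}+[0,1]^2$. With $i,j$ integers, put
$$\SJ=\{(i,j);\ 0\leq i<10,\ 0\leq j<20\}\cup\{(10+i,\theta+j);\ 0\leq i,j<10\}.$$
This is a packing of the quadrant, and its union consists of the rectangles
$$[0,10]\times[0,20],\quad[10,20]\times[\theta,30+\theta],\quad[20,30]\times[10+2\theta,20+2\theta].$$
So an uncovered point of the quadrant satisfies $|x-y|\geq9$ or $x+y\geq31$. Let $\psi(x,y)=(x+y,4(x-y))$. Then $(\psi T,\psi\SJ)$ is a packing of $C=\{|y|\leq4x\}$ that covers $C\cap B(0,30)$, while $\diam(\psi T)\leq\sqrt{23^2+12^2}<26$. The vertices $\be_1,\be_2,a$ of $T$ generate a non-discrete group. Hence $\psi T$ is not a linear image of $E+[0,1]^2$ with $E\subset\Z^2$.
\end{example}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:affine}}]
Suppose that $T-x_0$ and $X$ agree in $B(0,2r)$, and let $U=\{x;\ \langle\beta,x\rangle<r\}$, so that $X\cap U\subset B(0,r)$. Iterating the set equation and comparing measures, we see that $T-x_0$ is tiled by translates of $\bA^{-j}T$. Their diameters tend to $0$ as $j\to\infty$; in particular $T=T^*$. For large $j$, the tiles that meet $B(0,r)$ form a packing of $X$ covering $X\cap U$, and any tile containing $0$ lies in $U$. Since $U-X^*\subset U$, Theorem \ref{thm:local}(iii) applies to $\bA^{-j}T$. Taking essential closures removes the null set.
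\end{proof}

\section{\textbf{Preliminaries on convex sets}}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:prism}, $X$ is a closed convex set with non-empty interior and without lines. Its \emph{recession cone} is $K=\{v;\ X+v\subset X\}$, which may have empty interior. For a linear functional $f$ put $h(f)=\inf_Xf$. Let $H$ be the set of linear functionals that are positive on $K\setminus\{0\}$. It is non-empty, open and convex, and it contains $0$ only when $X$ is compact. Put
$$X_\ell=\{x\in X;\ \ell(x)=h(\ell)\},\qquad \SP=\{(\ell,b);\ \ell\in H,\ b\in X_\ell\},\qquad \Sigma=\bigcup_{\ell\in H}X_\ell.$$

\begin{lemma}\label{lem:convex}
$(i)$ For each compact $H_0\subset H$ there are $c,c'>0$ with $\ell(x)\geq c|x|-c'$ for all $x\in X$ and $\ell\in H_0$.

$(ii)$ $X=\bigcap_{\ell\in H}\{\ell\geq h(\ell)\}$ and $K=\bigcap_{\ell\in H}\{\ell\geq0\}$.

$(iii)$ The sets $X_\ell$, $\ell\in H$, are non-empty and compact, and $\SP$ is connected.
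\end{lemma}

\begin{proof}
If (i) failed, a limit of vectors $x/|x|$ would be a unit vector of $K$ on which some $\ell\in H_0$ is not positive. For (ii), let $x\notin X$ and choose $f$ with $f(x)<h(f)$. Then $f\geq0$ on $K$. For $\ell_0\in H$ and small $\eta>0$, the functional $\ell=f+\eta\ell_0$ is in $H$ and satisfies $\ell(x)<h(\ell)$. The formula for $K$ follows from that for $X$. Finally, by (i) the projection $\SP\to H$ is a proper surjection. Its fibers and its image are convex, which gives (iii).
\end{proof}

If $(T,\SJ)$ is a tiling of $X$, then $\SJ$ is a uniformly discrete subset of a translate of $X$. So the sets $\{t\in\SJ;\ \ell(t)\leq c\}$ are finite, locally uniformly in $\ell\in H$, and the family $\{X+t\}_{t\in\SJ}$ is locally finite. We use these facts without further mention.

Fix $x_0\in X^\circ$ and a countable group $G\subset K-K$. If $X$ has only one supporting hyperplane at $a\in\partial X$, let $f_a$ be the functional with $f_a(a)=h(f_a)$ and $f_a(x_0-a)=1$. These functionals form a bounded set. Call such a point $a$ \emph{generic} if
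\begin{equation}\label{eq:generic}
u\in G,\ a+u\in\partial X\ \Longrightarrow\ f_a(u)=0.
\end{equation}
For $b\in\partial X$, let $N(b)$ be the set of limits of $f_a$ along sequences of generic points $a\to b$. Each $f\in N(b)$ attains its minimum over $X$ at $b$ and is non-negative on $K$. By a diagonal argument, the graph of $N$ is closed.

\begin{lemma}\label{lem:normal}
Let $K\neq\{0\}$ and $(\ell,b)\in\SP$.

$(i)$ $\ell/\ell(x_0-b)$ is a convex combination of elements of $N(b)$.

$(ii)$ Let $(\ell_j,b_j)\to(\ell,b)$ in $\SP$ and $\ell(u)>0$. Then, along a subsequence, there are $f_j\in N(b_j)$ converging to some $f\in N(b)$ with $f(u)>0$.
\end{lemma}

\begin{proof}
Locally $\partial X$ is the graph of a convex function. Such a function is differentiable almost everywhere, its gradient is continuous on the set where it exists, and each of its subgradients is a convex combination of limits of gradients \cite[Theorems 25.5 and 25.6]{Rock}. So (i) follows once we know that generic points are dense in $\partial X$.

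Let $u\in G$. The Lipschitz hypersurfaces $\partial X$ and $\partial X-u$ have the same tangent hyperplane at almost every common point $a$, with respect to surface measure. At such a point, $f_a$ attains its minimum or its maximum over $X$ at $a+u$. In the first case $f_a(u)=0$. In the second case $f_a$ is bounded on $X$, so it vanishes on $K$, and again $f_a(u)=0$. As $G$ is countable, almost every boundary point is generic.

For (ii), use (i) to choose $f_j\in N(b_j)$ with $f_j(u)\geq\ell_j(u)/\ell_j(x_0-b_j)$, and pass to a convergent subsequence.
\end{proof}

\section{\textbf{Tilings along directions of recession}}\label{sec:recession}

This section proves the central case of Theorem \ref{thm:main}.

\begin{thm}\label{thm:rec}
If $(T,\SJ)$ is a tiling of $X$ with $0\in\SJ\subset K$, then it is a grid tiling, up to a null set.
\end{thm}

If $K=\{0\}$, this holds with $k=0$. So let $K\neq\{0\}$; then $\Sigma\subset\partial X$. We take $G$ to be the group generated by $\SJ$.

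\begin{lemma}\label{lem:bottom}
Let $(\ell,b)\in\SP$.

$(i)$ $T=X$ a.e.\ near $b$.

$(ii)$ If $s,t\in\SJ$ are distinct and $b+t\in X+s$, then $\ell(s)<\ell(t)$, and $f(s)\leq f(t)$ for all $f\in N(b)$.
\end{lemma}

\begin{proof}
For $0\neq t\in\SJ$ we have $\ell(t)>0$, so $b\notin X+t$. This gives (i).

In (ii), the weak inequalities hold because $b'=b+t-s\in X$. Suppose that $\ell(s)=\ell(t)$. Then $b'\in X_\ell$. By (i), applied at $b$ and at $b'$, both $T+t$ and $T+s$ contain almost all points of $(X+t)\cap(X+s)$ near $b+t$. This convex set contains $b+t$ and $X+s+t$, so it has positive measure near $b+t$, a contradiction.
\end{proof}

\subsection{Notches}

\begin{defi}
A point $t\in\SJ$ has a \emph{notch} at $a\in\partial X$ if $T-t$ contains almost all of $B(a,r)\setminus X$ for some $r>0$.
\end{defi}

By \eqref{eq:exchange}, \emph{at most one point of $\SJ$ has a notch at a given $a$.}

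\begin{defi}
Let $v_1,\dots,v_k$ be non-zero vectors in $G\cap K$, and let $\Lambda=\sum\Z^+v_i$. The family is \emph{admissible} if there are distinct $t_1,\dots,t_k\in\SJ\cap\Lambda$ and an open set $O\supset\Sigma$ such that, for each $i$, the point $t_i$ has a notch at every generic $a\in O$ with $f_a(v_i)>0$.
\end{defi}

The empty family is admissible, with $\Lambda=\{0\}$.

\begin{lemma}\label{lem:grid}
An admissible family is a grid of $X$ with infinite sizes.
\end{lemma}

\begin{proof}
For generic $a\in O$, the functional $f_a$ is non-zero on at most one $v_i$. Hence so is every $f$ in $\Psi=\bigcup_{b\in\Sigma}N(b)$. By Lemmas \ref{lem:convex}(ii) and \ref{lem:normal}(i), $X=\bigcap_{f\in\Psi}\{f\geq h(f)\}$, and for each $i$ some $f\in\Psi$ is positive on $v_i$. So the $v_i$ are linearly independent. Moreover, for $y\in X$ we have $y-\sum s_iv_i\in X$ if and only if, for all $i$,
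$$s_i\leq\rho_i(y):=\inf\Big\{\frac{f(y)-h(f)}{f(v_i)};\ f\in\Psi,\ f(v_i)>0\Big\}.\qedhere$$
\end{proof}

In particular $k\leq n$. From now on we fix an admissible family with $k$ maximal. Write $\gamma\preceq\gamma'$ if $\gamma'-\gamma\in\Lambda$. For $y\in X$ put $[y]=\sum\lfloor\rho_i(y)\rfloor v_i\in\Lambda$. For $\gamma\in\Lambda$ we have $y\in X+\gamma$ if and only if $\gamma\preceq[y]$, and in that case $[y-\gamma]=[y]-\gamma$. The level sets of $[\,\cdot\,]$ are the translates of the cell by $\Lambda$. As the $\rho_i$ are upper semicontinuous,
\begin{equation}\label{eq:usc}
[y']\preceq[y]\quad\text{for all $y'\in X$ near $y$.}
\end{equation}

Define $\epsilon:\Lambda\to\Z$ recursively by
\begin{equation}\label{eq:eps}
\sum_{s\in\SJ\cap\Lambda,\ s\preceq\gamma}\epsilon(\gamma-s)=1\qquad(\gamma\in\Lambda).
\end{equation}
Let $g(y)=\epsilon([y])$ on $X$ and $g=0$ elsewhere. Then
\begin{equation}\label{eq:g}
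\sum_{s\in\SJ\cap\Lambda}g(y-s)=\one_X(y)\qquad(y\in\R^n).
\end{equation}
Put $\SJ'=\SJ\setminus\Lambda$ and $\Omega=\R^n\setminus(X+\SJ')$. The set $\Omega$ is open, $\Omega-K\subset\Omega$, and \eqref{eq:g} holds a.e.\ on $\Omega$ with $\one_T$ in place of $g$. Both functions vanish a.e.\ outside $X$. For fixed $\ell\in H$, induction on $\ell(y)$ in steps of $\min\ell(\SJ\setminus\{0\})$ therefore gives
\begin{equation}\label{eq:Omega}
\one_T=g\quad\text{a.e.\ on }\Omega.
\end{equation}
It remains to show that $\SJ'$ is empty.

\subsection{Visible translations}

We say that $t\in\SJ'$ is \emph{visible} at $b\in\Sigma$ if $b+t\notin X+s$ for all $s\in\SJ'\setminus\{t\}$. This is an open condition on $b$. We put
$$u(b,t)=t-[b+t].$$
Then $0\neq u(b,t)\in G$ and $b+u(b,t)\in X$. We shall see that this vector could be added to the admissible family.

\begin{lemma}\label{lem:notch}
Let $b\in\Sigma$.

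$(i)$ If $t$ is visible at $b$, then $t$ has a notch at every generic $a$ near $b$ for which $f_a(u(b,t))>0$.

$(ii)$ Each $f\in N(b)$ is non-zero on at most one member of the list formed by $v_1,\dots,v_k$ and by the vectors $u(b,t)$ with $t$ visible at $b$.
\end{lemma}

\begin{proof}
(i) Let $0\neq s\in\SJ\cap\Lambda$. Then $b+t-s\in\Omega$. Indeed, if $b+t-s\in X+s'$ with $s'\in\SJ'$, then $b+t\in X+s'$, so $s'=t$ and $b\in X+s$, which is false. Also, no tile $T+s'$ with $s'\in\SJ'\setminus\{t\}$ reaches $b+t$. By \eqref{eq:Omega} and Lemma \ref{lem:bottom}(i), the tiling identity for a.e.\ $x$ near $b$ reads
$$\one_X(x+t)=\one_T(x+t)+\sum_{0\neq s\in\SJ\cap\Lambda}g(x+t-s)+\one_X(x).$$
Comparing with \eqref{eq:g}, we get
\begin{equation}\label{eq:notch}
\one_T(x+t)=g(x+t)-\one_X(x)\quad\text{for a.e.\ $x$ near $b$.}
\end{equation}

Let $a$ be as in the statement and $\gamma=[a+t]$. By \eqref{eq:usc}, $f_a(t-\gamma)\geq f_a(u(b,t))>0$. So by \eqref{eq:generic} the point $a+t-\gamma$ of $X$ is interior. Together with \eqref{eq:usc}, this shows that $[x+t]=\gamma$ for all $x$ near $a$. Thus $g(x+t)$ is constant near $a$. Taking $x\in X$ in \eqref{eq:notch}, we see that the constant is at least $1$. Taking $x\notin X$, we obtain the notch.

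(ii) The functional $f$ is non-negative on all these vectors. Take generic $a\to b$ with $f_a\to f$. If $f(v_i)>0$, then eventually $t_i$ has a notch at $a$. If $f(u(b,t))>0$, then eventually $t$ has a notch at $a$, by (i). These points of $\SJ$ are distinct, so this happens for at most one of them.
\end{proof}

\begin{lemma}\label{lem:move}
Let $(\ell_j,b_j)\to(\ell,b)$ in $\SP$, and let $t\in\SJ'$.

$(i)$ If $t$ is visible at $b$, then for large $j$ it is visible at $b_j$, and $u(b_j,t)=u(b,t)$.

$(ii)$ Suppose that $\ell(u(b,s))>0$ for every $s$ that is visible at $b$ and has $\ell(s)<\ell(t)$. If $t$ is visible at every $b_j$, then it is visible at $b$.
\end{lemma}

\begin{proof}
(i) Visibility is an open condition. Put $\gamma=[b+t]$. If the second assertion fails, then by \eqref{eq:usc} we may pass to a subsequence on which $[b_j+t]$ is a fixed $\gamma'$, with $\gamma'+v_i\preceq\gamma$ for some $i$. Lemma \ref{lem:normal}(ii) gives $f_j\in N(b_j)$ tending to $f\in N(b)$ with $f(v_i)>0$. By Lemma \ref{lem:notch}(ii), $f_j(t-\gamma')=0$ for large $j$. Hence $f(t-\gamma)<f(t-\gamma')=0$. This is impossible, since $b+t-\gamma\in X$.

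(ii) Suppose that $t$ is not visible at $b$. Applying Lemma \ref{lem:bottom}(ii) finitely many times, we reach some $s\in\SJ'$ that is visible at $b$ and satisfies
\begin{equation}\label{eq:below}
\ell(s)<\ell(t),\qquad f(s)\leq f(t)\ \text{ for all }f\in N(b).
\end{equation}
Put $u=u(b,s)$, so that $\ell(u)>0$. Lemma \ref{lem:normal}(ii) gives $f_j\in N(b_j)$ tending to $f\in N(b)$ with $f(u)>0$. By (i), for large $j$ both $s$ and $t$ are visible at $b_j$, and $u(b_j,s)=u$. By Lemma \ref{lem:notch}(ii), $f_j$ then vanishes on all $v_i$ and on $u(b_j,t)$, hence on $t$. In the limit, $f(t)=0<f(u)=f(s)$. This contradicts \eqref{eq:below}.
\end{proof}

\begin{lemma}\label{lem:positive}
If $(\ell,b)\in\SP$ and $t$ is visible at $b$, then $\ell(u(b,t))>0$.
\end{lemma}

\begin{proof}
Fix $\ell$, and suppose that $(b,t)$ is a counterexample with $\ell(t)$ minimal. Put $u=u(b,t)$. As $b+u\in X$, we have $\ell(u)=0$. By minimality, both parts of Lemma \ref{lem:move} apply to $t$ along sequences with $\ell_j=\ell$. Since $X_\ell$ is connected, $t$ is visible at every $b'\in X_\ell$, with $u(b',t)=u$. Therefore $X_\ell+u\subset X_\ell$. But $X_\ell$ is compact and $u\neq0$.
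\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rec}}]
Suppose that $\SJ'\neq\emptyset$. Take $(\ell_0,b_0)\in\SP$ and a point $t$ minimizing $\ell_0$ on $\SJ'$. By Lemma \ref{lem:bottom}(ii), $t$ is visible at $b_0$. By Lemmas \ref{lem:move} and \ref{lem:positive}, the set of $(\ell,b)$ such that $t$ is visible at $b$ is open and closed in $\SP$, and $u(b,t)$ is locally constant on it. As $\SP$ is connected, $t$ is visible at every $b\in\Sigma$, and $u(b,t)$ is a fixed vector $u$.

By Lemmas \ref{lem:positive} and \ref{lem:convex}(ii), $u\in K$. Since $t\in\Lambda+u$, Lemma \ref{lem:notch}(i) shows that $v_1,\dots,v_k,u$ is admissible, with $t_{k+1}=t$. This contradicts the maximality of $k$.

Hence $\SJ\subset\Lambda$, and $\one_T=g$ a.e.\ by \eqref{eq:Omega}. The cell has positive measure, so $\epsilon$ is the indicator function of a set $\varphi(E)\subset\Lambda$. Writing $\SJ=\varphi(F)$, we read \eqref{eq:eps} as $E\oplus F=(\Z^+)^k$.
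\end{proof}

\section{\textbf{Prisms and the proof of Theorem \ref{thm:main}}}\label{sec:prism}

We prove Theorem \ref{thm:main} by induction on $n$. So let $(T,\SJ)$ be a tiling of $X$, and assume the theorem in smaller dimensions. We call $X$ a \emph{prism} if $X=Y+[0,1]w$, where $Y$ is a closed convex subset of a hyperplane and $w$ is transversal to that hyperplane.

For $\ell\in H$, let $\SJ(\ell)$ be the finite set on which $\ell$ attains its minimum over $\SJ$, and put $Q(\ell)=\conv\SJ(\ell)$. Then
\begin{equation}\label{eq:face}
\SJ(\ell')\subset\SJ(\ell)\quad\text{for all $\ell'$ near $\ell$.}
\end{equation}
For $e\neq0$ and $x\in X$, let $c_e(x)$ be the length of $X\cap(x+\R e)$. This is a concave function of $x$. It is finite and upper semicontinuous if some $\ell\in H$ vanishes on $e$.

\begin{lemma}\label{lem:cap}
Let $0\neq\ell\in H$ and $\#\SJ(\ell)\geq2$. Then $Q(\ell)$ is a parallelepiped. If $e$ is one of its edge vectors, then $c_e$ equals its maximum over $X$ throughout a neighborhood of $X_\ell$ in $X$.
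\end{lemma}

\begin{proof}
We may assume that $0\in\SJ(\ell)$. For small $\delta>0$, only the tiles $T+t$ with $t\in\SJ(\ell)$ meet the cap $X\cap\{\ell<h(\ell)+\delta\}$ in positive measure. By Fubini's theorem, for a.e.\ $r\in(h(\ell),h(\ell)+\delta)$ the pair $(T\cap\{\ell=r\},\SJ(\ell))$ is a tiling of the $(n-1)$-dimensional convex body $X\cap\{\ell=r\}$.

By induction this is a translated grid tiling, and its sizes are finite. By Nathanson's theorem \cite{Nath}, the set $F$ in \eqref{eq:pair} is a Cartesian product. So $Q(\ell)$ is a parallelepiped, and $e$ is an integer multiple of a vector $v_i$ of the grid. On the slice we thus have $c_e=m_i|v_i|\in\mathbb Q|e|$.

In the interior of the cap, $c_e$ is locally Lipschitz and takes values in a countable set almost everywhere. So its gradient vanishes a.e., and it is constant there. By concavity the constant is the maximum of $c_e$. By upper semicontinuity it is attained on the whole cap.
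\end{proof}

\begin{lemma}\label{lem:prism}
Either $\SJ\subset t_0+K$ for some $t_0\in\SJ$, or $X$ is a prism.
\end{lemma}

\begin{proof}
A segment of $\R$ is a prism. In all other cases $H\setminus\{0\}$ is connected. If $\SJ(\ell)$ is a single point for every $\ell\in H\setminus\{0\}$, then by \eqref{eq:face} this point $t_0$ does not depend on $\ell$. Lemma \ref{lem:convex}(ii) then gives $\SJ-t_0\subset K$.

Otherwise, let $e$ be an edge vector of some $Q(\ell_0)$ with $0\neq\ell_0\in H$. Put $H_e=\{\ell\in H\setminus\{0\};\ \ell(e)=0\}$, and let $A$ be the set of $\ell\in H_e$ such that $Q(\ell)$ has an edge parallel to $e$. If $\ell'\in H_e$ is near $\ell\in H_e$, then by \eqref{eq:face} $Q(\ell')$ is the face of $Q(\ell)$ on which $\ell'$ is minimal. As $Q(\ell)$ is a parallelepiped or a point, $\ell'\in A$ if and only if $\ell\in A$. So $A$ is a non-empty union of components of $H_e$.

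\textit{Case 1: $A=H_e$.} Let $X'$ be the set where $c_e$ attains its maximum. It is closed and convex, $X'+K\subset X'$, and by Lemma \ref{lem:cap} it contains $X_\ell$ for every $\ell\in H_e$. Suppose that $x\in X\setminus X'$. The projection of $X'$ along $e$ is closed, by Lemma \ref{lem:convex}(i) for $\ell_0$, and it misses the projection of $x$. So there is $f$ with $f(e)=0$ and $f(x)<\inf_{X'}f$, and necessarily $f\geq0$ on $K$. For small $\eta>0$, the functional $\ell=f+\eta\ell_0$ lies in $H_e$ and satisfies $\ell(x)<\inf_{X'}\ell=h(\ell)$, which is absurd.

Hence all chords of $X$ parallel to $e$ have the same length. The position of the lower endpoint is then both a convex and a concave function on the projection of $X$. So it is affine, and $X$ is a prism.

\textit{Case 2: $A\neq H_e$.} Then $H_e$ is disconnected, so $n=2$ and $X$ is compact. Moreover $\conv\SJ$ is not a segment, so it is a polygon with at least three sides. By Lemma \ref{lem:cap}, $X$ has three sides $X_\ell$ near each of which it coincides with a half-strip. The exterior angles at the two ends of such a side add up to $\pi$. Thus $X$ is not a triangle, and two of the three sides are disjoint. Their four endpoints use up the total angle $2\pi$, so $X$ is a quadrilateral. The third side is adjacent to the first. Hence both pairs of opposite sides are parallel, and $X$ is a prism.
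\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
For fixed $n$ we use downward induction on $\dim K$. If $\SJ\subset t_0+K$ with $t_0\in\SJ$, then Theorem \ref{thm:rec} applies to $(T+t_0,\SJ-t_0)$.

Otherwise $X=Y+[0,1]w$ is a prism; in particular $\dim K<n$. The pair $(T,\SJ+\Z^+w)$ is a tiling of $\widetilde X=Y+\R^+w$. This set contains no line, and its recession cone $\widetilde K=K+\R^+w$ has larger dimension. So, after a translation by some $t_0$, this is a grid tiling of $\widetilde X$, say with vectors $v_i$, sizes $m_i$ and sets $E,\widetilde F$.

The vector $w$ lies in $\varphi(\Z^k)$ and spans an extreme ray of $\widetilde K$. The cone $\widetilde K\cap\varphi(\R^k)$ is generated by the $v_i$ with $m_i=\infty$. After renumbering, we therefore have $m_1=\infty$ and $w=mv_1$ for a positive integer $m$. Now $X$ is obtained from $\widetilde X$ by keeping, on each line parallel to $w$, the initial segment of length $|w|$. So $v_1,\dots,v_k$ is a grid of $X$ with sizes $m,m_2,\dots,m_k$ and with the same cell. Write $\SJ-t_0=\varphi(F)$ with $F\subset\widetilde F$. Since $(T,\SJ)$ is a tiling of $X$, the sets $E,F$ satisfy \eqref{eq:pair} for these sizes. In particular $0\in F$, so $t_0\in\SJ$.
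\end{proof}

\section{\textbf{Tilings of sets containing lines}}\label{sec:layer}

For a discrete set $\Gamma\subset\R^q$ put $\delta_\Gamma=\sum_{\gamma\in\Gamma}\delta_\gamma$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$. We use Wiener's division lemma \cite[Chapter VIII]{Katz}: if $\tau,\rho\in L^1$ and $\widehat\rho$ has compact support on which $\widehat\tau$ does not vanish, then $\rho=\tau*\phi$ for some $\phi\in L^1$. Relating $\widehat{\delta_\Gamma}$ to the zeros of the transform of the tile is a standard method for tilings of $\R^q$; see Kolountzakis \cite{Kol}.

\begin{lemma}\label{lem:density}
Let $\Gamma\subset\R^q$ be non-empty and uniformly discrete, and suppose that $\widehat{\delta_\Gamma}=d\,\delta_0$ outside a closed set $Z\not\ni0$. If $0<|A|<\infty$ and $\widehat{\one_A}$ vanishes on $Z$, then $d\,|A|\geq1$.
\end{lemma}

\begin{proof}
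Take a Schwartz function $w\geq0$ with $w(0)>0$, $\|w\|_2=1$ and $\widehat w$ supported in $B(0,1)$. Put $w_R(x)=R^{-q/2}w(x/R)$. For large $R$ the support of $\widehat{w_R^2}$ misses $Z$, so $\sum_{\gamma\in\Gamma}w_R(\gamma)^2=d$. In particular $d>0$.

Let $\rho\geq0$ be smooth and compactly supported, with integral $1$. Put $\psi=\one_A*\rho$ and $\sigma_R=w_R\cdot(\delta_\Gamma-d)$. As $\Gamma$ is uniformly discrete, $\|\rho*\sigma_R\|_2$ stays bounded when $R\to\infty$. The transform of $\sigma_R$ is supported within $1/R$ of $Z$, and $\widehat{\one_A}$ is uniformly continuous. So $\|\psi*\sigma_R\|_2\to0$ by Plancherel's theorem. Dropping the non-negative cross terms, we obtain
$$\sqrt d\,\|\psi\|_2\leq\Big\|\sum_{\gamma\in\Gamma}w_R(\gamma)\psi(\cdot-\gamma)\Big\|_2\leq d\,\|\psi*w_R\|_2+o(1)\leq d\,|A|+o(1).$$
Let $R\to\infty$, and then let $\rho$ run through an approximate identity. This gives $\sqrt{d|A|}\leq d|A|$.
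\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:layer}}]
Sufficiency follows from Fubini's theorem. Conversely, let $(T,\SJ)$ be a tiling. Let $Y'\supset Y$ be a closed convex set without lines, and let $H$ be the set of functionals attached to $Y'$ in Section \ref{sec:prelim}. The set $\SJ^\flat$ and almost all of $T^\flat$ lie in translates of $Y'$. For $\ell\in H$ put
$$\tau_\ell=\int e^{-\ell(y)}\one_{T_y}\,dy,\qquad\mu_\ell=\sum_{s\in\SJ^\flat}e^{-\ell(s)}\delta_{\SJ_s},\qquad c(\ell)=\int_Ye^{-\ell(y)}dy.$$
By Lemma \ref{lem:convex}(i), $\tau_\ell\in L^1(\R^q)$, the measure $\mu_\ell$ is uniformly bounded on unit balls, and $c(\ell)<\infty$. Integrating the tiling identity against $e^{-\ell(y)}dy$ gives $\tau_\ell*\mu_\ell=c(\ell)$ a.e.

Let $Z$ be the set of common zeros of the functions $\widehat{\tau_\ell}$, $\ell\in H$. It is closed, and $0\notin Z$. Apply the uniqueness theorem for Laplace transforms to $y\mapsto\widehat{\one_{T_y}}(\xi)$, for $\xi$ in a countable dense subset of $Z$. It shows that $\widehat{\one_{T_y}}$ vanishes on $Z$ for a.e.\ $y$.

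Each $\xi\notin Z$ has a neighborhood $W$ on which $\widehat{\tau_\ell}$ has no zero, for all $\ell$ in some non-empty open subset of $H$. Let $\widehat\rho$ be smooth with compact support in $W$. For these $\ell$, Wiener's lemma gives
\begin{equation}\label{eq:laplace}
\sum_{s\in\SJ^\flat}e^{-\ell(s)}(\rho*\delta_{\SJ_s})(x)=\widehat\rho(0)\,\frac{c(\ell)}{\widehat{\tau_\ell}(0)}\qquad(x\in\R^q).
\end{equation}
Both sides are real analytic in $\ell$, so this holds on all of $H$. For $\xi=0$, fix such a function $\rho_0\geq0$ with integral $1$, and put $d_s=(\rho_0*\delta_{\SJ_s})(0)$. The right side of \eqref{eq:laplace} is then $\widehat\rho(0)\sum_se^{-\ell(s)}d_s$. By uniqueness again, $\rho*\delta_{\SJ_s}=d_s\widehat\rho(0)$ identically, for all $s$ and all the functions $\rho$ above. This means that $\widehat{\delta_{\SJ_s}}=d_s\delta_0$ outside $Z$. Lemma \ref{lem:density} yields
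\begin{equation}\label{eq:one}
d_s|T_y|\geq1\quad\text{for all $s\in\SJ^\flat$ and a.e.\ $y\in T^\flat$.}
\end{equation}

For a.e.\ $y$, the tiling identity over $y$ is
\begin{equation}\label{eq:fiber}
\sum_{s\in\SJ^\flat}\one_{T_{y-s}}*\delta_{\SJ_s}=\one_Y(y)\quad\text{a.e.\ on }\R^q.
\end{equation}
Convolving with $\rho_0$ gives $\sum_sd_s|T_{y-s}|=\one_Y(y)$. By \eqref{eq:one}, for a.e.\ $y$ the number of $s$ with $y-s\in T^\flat$ is $\one_Y(y)$. This proves (i), and shows that equality holds in \eqref{eq:one}. For a.e.\ $y\in Y$ the sum \eqref{eq:fiber} now has a single non-zero term, which proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:finite}}]
A set of the stated form is tiled along $\{0\}\times(\Z^+)^k\times\Z^q$ by
$$P=\{(x,y,z)\in X;\ y_i<g_i(x)+1\text{ for all }i,\ z\in[0,1)^q\},$$
and $|P|=|D|<\infty$.

Conversely, let $X=Y\times\R^q$, with $Y$ free of lines, be tiled by a set $T$ of finite measure. The case $q=n$ is trivial. If $0<q<n$, then $T^\flat$ tiles $Y$, and $|T^\flat|<\infty$ by the equality in \eqref{eq:one}. So we may assume that $q=0$.

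By Theorem \ref{thm:main}, $X$ has a grid whose cell has finite measure. Use the vectors of infinite size as the basis for the coordinates $y$. Then $X$ has the stated form, where $D$ is its projection along these vectors. Each $g_i$ is convex, since its epigraph is a projection of $X$. Up to a null set, $P$ is a finite union of translates of the cell, so $|D|<\infty$. A convex set of finite measure with interior points is bounded. Finally, if $X$ is a cone, then the bounded set $D$ is invariant under dilations, so it is a point.
\end{proof}

\begin{example}\label{ex:infinite}
Theorem \ref{thm:layer} fails for tiles of infinite measure. We adapt the greedy construction used for $\Z$ by Swenson \cite{Sw}. Start with $E=\{(0,0),(1,0)\}$ and $F=\{(0,0),(1,1)\}$, and enumerate $\Z^+\times\Z$. If $(y,x)$ is the first point not in $E+F$, add $(y,N)$ to $E$ and $(0,x-N)$ to $F$. For large $N$ the sum stays direct. In the limit $E\oplus F=\Z^+\times\Z$, so $T=E+[0,1]^2$ and $\SJ=F$ form a tiling of $\R^+\times\R$. However, $T^\flat\supset[0,2]$ and $0,1\in\SJ^\flat$, so $(T^\flat,\SJ^\flat)$ is not a packing.
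\end{example}

\end{document}
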